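\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\Capa}{Cap}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator*{\argmax}{argmax}

\title{Hitting probabilities and polar sets of geodesics\\ in the directed landscape}
\author{Claude}
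\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Gamma$ be the semi-infinite geodesic from the origin in the directed
landscape. We determine which deterministic subsets of space-time $\Gamma$ can
hit. We show that the probability of hitting a Borel set is comparable to its
capacity for the kernel $|t|^{-2/3}\exp(-x^{2}/(2|t|^{4/3}))$, uniformly over the
subsets of a fixed rectangle. This is the analogue of Kakutani's theorem for a
path that has no Markov property of its own. It follows that a Borel set is almost
surely avoided by the interiors of all geodesics if and only if its capacity is
zero. As an application, $\Gamma$ has a zero in a set of times $E$ with positive
probability if and only if $E$ has positive Riesz capacity of order $2/3$.
\end{abstract}

\section{Introduction}

The question that we study has a classical answer for a Brownian motion $B$ on
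the line. If $E\subseteq(0,\infty)$ is compact, then $B$ vanishes somewhere on $E$
with positive probability exactly when $E$ has positive Riesz capacity of order
$1/2$. More generally, the graph of $B$ can hit a compact subset of the open
half-plane exactly when that set has positive thermal capacity, see \cite{KX} and
the references there. These statements are versions of Kakutani's theorem
\cite{Kak}.

The two directions of such a theorem are of a different nature. A set of positive
capacity is hit because of a second moment estimate, which needs only two-point
bounds. For the converse one stops the path when it first reaches the set and
starts it afresh by the strong Markov property. Without a substitute for this step
one is left with covering arguments. These give a Hausdorff measure in place of
the capacity and do not decide the critical sets.

We are interested in the geodesics of the directed landscape $\LL$ of Dauvergne,
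Ortmann and Vir\'ag \cite{DOV}. They are the scaling limits of optimal paths in
last passage percolation and of longest increasing subsequences \cite{DV}. Let
$\Gamma:[0,\infty)\to\R$ be the semi-infinite geodesic from the origin in the
vertical direction. It moves a distance of order $t^{2/3}$ in time $t$. Ganguly
and Zhang \cite{GZ} constructed its local time on the line $x=0$ and proved that
its zero set has Hausdorff dimension $1/3$. To our knowledge the polar sets of
$\Gamma$ have not been determined, even among the subsets of that line. A geodesic
solves a global optimisation problem, so it does not start afresh at a hitting
time. Our aim is to show that Kakutani's theorem holds for it all the same.

Let $p(v,x)=(2\pi v)^{-1/2}e^{-x^{2}/(2v)}$. The \emph{energy} of a finite Borel
measure $\mu$ on $\R^{2}$ is
\begin{equation}
\En(\mu)=\lim_{\varepsilon\downarrow0}\iint
p\bigl(|t-s|^{4/3}+\varepsilon,\,x-y\bigr)\,\dd\mu(x,t)\,\dd\mu(y,s).
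\label{eq:energy}
\end{equation}
The limit is increasing, see (\ref{eq:fourier}). The \emph{capacity} $\Capa(K)$ of
a Borel set $K$ is the supremum of $1/\En(\mu)$ over the probability measures
$\mu$ carried by compact subsets of $K$. We say that $\Gamma$ \emph{hits} $K$ if
$(\Gamma(t),t)\in K$ for some $t>0$.

\begin{thm}\label{thm:main}
For every compact rectangle $D\subseteq\R\times(0,\infty)$ there is $C<\infty$
such that
\[
C^{-1}\Capa(K)\leq\PP(\Gamma\text{ hits }K)\leq C\Capa(K)
\]
for every Borel set $K\subseteq D$.
\end{thm}

\begin{rem}
The regularisation in (\ref{eq:energy}) takes care of horizontal sets. A measure
$f(x)\dd x$ on a horizontal line has energy $\int f^{2}$, so $\Capa(F\times\{t\})$
is the Lebesgue measure of $F$.
\end{rem}

\subsection{Notations}

Points of space-time are written as $(x,t)$. The letters $c$ and $C$ stand for
positive finite constants that may change from line to line. They may depend on
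$D$ and on other fixed parameters, but never on the set to be hit. We write
$\EE(X;A)$ for the expectation of $X$ on the event $A$, and $|\mu|$ for the total
mass of $\mu$. The Riesz capacity of $E\subseteq\R$ for the kernel
$|t-s|^{-\alpha}$ is $C_{\alpha}(E)$. A statement about a density at $(x,t)$ is
meant for every $t$ and almost every $x$.

\subsection{Summary of the main results}

The sets of capacity zero are polar for all geodesics at once.

\begin{thm}\label{thm:polar}
Let $K\subseteq\R^{2}$ be a Borel set.

i) If $\Capa(K)=0$, then almost surely no geodesic of $\LL$ has an interior point
in $K$.

ii) If $\Capa(K\cap(\R\times(s,t)))>0$, then for all $x,y\in\R$ the geodesic from
$(x,s)$ to $(y,t)$ hits $K$ with positive probability.
\end{thm}

For geodesics between two points we identify the polar sets, but we do not prove
the two-sided estimate of Theorem \ref{thm:main}.

Capacities have appeared for the directed landscape in the work of Tassopoulos and
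Sarkar \cite{TS}. They treat the KPZ fixed point at a fixed time and the Airy
sheet, through absolute continuity relations with Brownian motion. A geodesic has
finite $3/2$-variation \cite{DSV}, so it cannot be treated in that way. A general
capacity criterion for random closed sets, in terms of local hitting
probabilities, is given in the recent preprint \cite{Crit} and applied there to
loop soups and SLE. Our proof does not use it.

We start from the duality between $\Gamma$ and a competition interface
\cite{GZ,RV}. The interface, together with the height profile seen from it, is a
Markov process (Section \ref{sec:interface}). Near the interface the profile
resembles the sum of a Brownian motion and a Bessel process. This law is familiar
from the environment of a geodesic \cite{DSV} and from the invariant measures seen
from a shock \cite{DS}. The lower bound of Theorem \ref{thm:main} follows quickly
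in Section \ref{sec:lower}.

For the upper bound we do not stop at the first hit, because we have no control of
the profile at that time. At the time scale $T$ we give every hit the weight
\[
\min\{1,(\text{time until the next hit})/T\}.
\]
These weights have a bounded sum over any time interval of length $T$, and they
change by a factor of at most $2$ when $T$ is doubled. Because of the second
property they cannot force the profile to be atypical at scale $T$. Together with
a regeneration property of the profile (Section \ref{sec:regen}), this shows that
the weights of two hits are independent up to a constant factor, in the direction
that we need (Section \ref{sec:weights}). In Section \ref{sec:upper} we deduce
that the expected weighted counting measure of the hits has energy at most a
constant times its mass. Theorem \ref{thm:polar} and the following corollary are
proved in Section \ref{sec:polar}.

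\subsection{Application}

For subsets of a regular curve the criterion becomes one-dimensional.

\begin{cor}\label{cor:times}
Let $J\subseteq(0,\infty)$ be a compact interval and let $f:J\to\R$ be
$2/3$-H\"older. For a compact set $E\subseteq J$ let
$Z=\{t\in E:\Gamma(t)=f(t)\}$.

i) $\PP(Z\neq\emptyset)$ is comparable to $C_{2/3}(E)$, with constants depending
only on $J$ and $f$.

ii) The essential supremum of $\dim_{H}Z$ is $\max\{0,\dim_{H}E-2/3\}$.

iii) $\Gamma(E)$ has positive Lebesgue measure with positive probability if and
only if $C_{2/3}(E)>0$.
\end{cor}

For $f=0$ and an interval $E$, part ii) gives the exponent $1/3$ of \cite{GZ}.
Part i) also settles the sets of the critical dimension. For instance, $\Gamma$
almost surely has no zero in a given compact set of positive and finite
$2/3$-dimensional Hausdorff measure.

\section{Preliminary remarks}

This section collects the results that we quote and one lemma on kernels.

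\subsection{The directed landscape}

The landscape $\LL(x,s;y,t)$, $s<t$, is continuous, translation invariant in law
and independent over disjoint time intervals. It has the same law as
$T^{-1/3}\LL(T^{2/3}x,Ts;T^{2/3}y,Tt)$, and
\begin{equation}
\LL(x,s;y,t)=\max_{z}\bigl(\LL(x,s;z,r)+\LL(z,r;y,t)\bigr),\qquad s<r<t.
\label{eq:comp}
\end{equation}
For $x<x'$ the difference $\LL(x',s;y,t)-\LL(x,s;y,t)$ is nondecreasing in $y$.
All this is in \cite{DOV}. It follows from \cite[Corollary 10.7]{DOV} that
\begin{equation}
\PP\Biggl(\sup_{x,y\in\R,\ 0\leq s<t\leq1}
\frac{|\LL(x,s;y,t)+(x-y)^{2}/(t-s)|}{(t-s)^{1/4}(1+|x|+|y|)}>n\Biggr)
\leq Ce^{-cn^{3/2}}.
\label{eq:shape}
\end{equation}

Let $A_{1}>A_{2}>\dots$ be the parabolic Airy line ensemble. The process
$A_{1}(u)+u^{2}$ is stationary and ergodic \cite{PS}. Given everything else,
finitely many top lines on an interval are independent Brownian bridges of
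variance $2$, conditioned to keep all lines ordered. This is the \emph{Gibbs
property} \cite{CH}. The increments of $A_{1}$ on a compact interval have a
\emph{bounded} density with respect to those of a Brownian motion of variance $2$
\cite{Dau}.

Let $S(x,y)=\LL(x,0;y,1)$ be the Airy sheet. For fixed $x$ and $y$ both
$S(x,x+\cdot)$ and $S(y+\cdot,y)$ have the law of $A_{1}$. Write
\[
A[(z,k)\to(y,i)]=\max_{z=z_{k}\leq\dots\leq z_{i-1}=y}\
\sum_{l=i}^{k}\bigl(A_{l}(z_{l-1})-A_{l}(z_{l})\bigr).
\]
By \cite[Theorem 1.21 and Definition 1.22]{DV} we can couple $S$ and $A$ so that
$S(0,\cdot)=A_{1}$ and, with $x_{k}=(-\sqrt{k/(2x)},k)$,
\begin{equation}
S(x,y)-S(x,z)=\lim_{k\to\infty}\bigl(A[x_{k}\to(y,1)]-A[x_{k}\to(z,1)]\bigr)
\label{eq:sheet}
\end{equation}
for all rational $x>0$, $y$, $z$, and so that the same identity holds for the
reflected pair $S(-\cdot,-\cdot)$, $A(-\cdot)$. Since $A[x_{k}\to(y,1)]-A_{1}(y)$
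is monotone in $y$, it extends to real $y$ and $z$.

Finally, for $t>0$ the path $\Gamma|_{[0,t]}$ is the geodesic from the origin to
$(X,t)$, where
\begin{equation}
X=\argmax_{y}\bigl(\LL(0,0;y,t)+g(y)\bigr)\label{eq:busemann}
\end{equation}
and the Busemann function $g$ is a two-sided Brownian motion of variance $2$,
independent of the landscape between times $0$ and $t$ \cite{GZ,RV}.

\subsection{Comparison of kernels}

For an even Schwartz function $\psi$ let $\psi_{T}(x)=T^{-2/3}\psi(T^{-2/3}x)$,
let $\psi_{0}=(\int\psi)\delta_{0}$ and let
\[
\Phi_{\mu}^{\psi}(\xi)=\iint\widehat{\psi}\bigl(\xi|t-s|^{2/3}\bigr)
e^{i\xi(x-y)}\,\dd\mu(x,t)\,\dd\mu(y,s).
\]
For every Schwartz function $q$, Fourier inversion gives
\begin{equation}
\iint(q*\psi_{|t-s|})(x-y)\,\dd\mu(x,t)\,\dd\mu(y,s)
=\frac{1}{2\pi}\int\widehat{q}(\xi)\Phi_{\mu}^{\psi}(\xi)\,\dd\xi.
\label{eq:inversion}
\end{equation}
We write $\Phi_{\mu}$ for $\Phi_{\mu}^{\psi}$ when $\psi=p(1,\cdot)$.

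\begin{lem}\label{lem:kernel}
There is a continuous norm $\|\cdot\|$ on the Schwartz space such that
$|\Phi_{\mu}^{\psi}|\leq\|\psi\|\Phi_{\mu}$ for every even Schwartz function
$\psi$ and every finite measure $\mu$.
\end{lem}

\begin{proof}
Let $F(T)=\widehat{\psi}(|T|^{2/3})$. As $\widehat{\psi}$ is smooth and even, $F$
is continuously differentiable, and $F''=O(|T|^{-2/3})$, $F'''=O(|T|^{-5/3})$ near
$0$. All derivatives decay rapidly at infinity. For $|\tau|\geq1$ we integrate by
parts twice, and once more over $|T|>1/|\tau|$, to get
$\widehat{F}(\tau)=O((1+|\tau|)^{-7/3})$. The implied constants are bounded by a
Schwartz norm of $\psi$. When $\psi=p(1,\cdot)$, the function $\widehat{F}$ is a
multiple of a symmetric $4/3$-stable density, so it is at least
$c(1+|\tau|)^{-7/3}$. The lemma follows because
\[
\Phi_{\mu}^{\psi}(\xi)=\frac{1}{2\pi}\int\widehat{F}(\tau)
\Bigl|\int e^{i(\tau|\xi|^{3/2}t+\xi x)}\,\dd\mu(x,t)\Bigr|^{2}\dd\tau.\qedhere
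\]
\end{proof}

In particular $\Phi_{\mu}\geq0$. By (\ref{eq:inversion}) with
$q=p(\varepsilon,\cdot)$, the limit in (\ref{eq:energy}) is increasing and
\begin{equation}
\En(\mu)=\frac{1}{2\pi}\int\Phi_{\mu}(\xi)\,\dd\xi.\label{eq:fourier}
\end{equation}
As a supremum of weakly continuous functionals, $\En$ is lower semicontinuous.

\section{The interface and its profile}\label{sec:interface}

In this section we represent $\Gamma$ as one coordinate of a Markov process and
bound the law of the other coordinate from above.

\begin{defn}
A \emph{profile} is a continuous function $G:\R\to\R$ of at most linear growth
with $G(0)=0$. For a profile $G$ and $t>0$ let
\[
h_{t}(y)=\max_{x}\bigl(G(x)+\LL(x,0;y,t)\bigr),
\]
and call every maximiser a \emph{root} of $(y,t)$. The \emph{interface} and the
\emph{profile at time $t$} are
\[
I(t)=\sup\{y:(y,t)\text{ has a negative root}\},\qquad
G_{t}(u)=h_{t}(I(t)+u)-h_{t}(I(t)).
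\]
We write $\PP_{G}$ for their law, and $\PP_{m}=\int\PP_{G}\,\dd m(G)$ for a finite
measure $m$ on profiles.
\end{defn}

By the monotonicity stated after (\ref{eq:comp}), the point $(y,t)$ has a negative
root for every $y<I(t)$. Let $G^{[T]}(u)=T^{-1/3}G(T^{2/3}u)$. Under $\PP_{G}$ the
process $(T^{-2/3}I(Tt),G_{Tt}^{[T]})$ has law $\PP_{G^{[T]}}$. We refer to this
as \emph{rescaling by $T$}. When $\PP$ has no subscript, $G$ is a two-sided
Brownian motion of variance $2$ that is independent of $\LL$.

\begin{prop}\label{prop:dual}
Under $\PP$ the following hold.

i) $I$ and $\Gamma$ have the same finite-dimensional distributions.

ii) For fixed $t>0$ the pair $(I(t),h_{t}-h_{t}(0))$ has the same law as
\[
\Bigl(\argmax_{y}\bigl(\LL(0,0;y,t)-G(y)\bigr),\ G\Bigr).
\]
\end{prop}

\begin{proof}
Part i) is the duality theorem of \cite{GZ,RV}. There the interface is the point
where the maxima over $x\leq0$ and over $x\geq0$ agree. This is almost surely
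$I(t)$, because for rational $y$ the root of $(y,t)$ is almost surely unique and
different from $0$.

Part ii) is the limit of the same discrete duality, and we recall the argument for
$t=1$. Call $\{v\in\mathbb{Z}^{2}:v_{1}+v_{2}=l\}$ the level $l$. Define $H$ on the
levels $0$ and $1$ so that $H(0)=0$ and the increments $H(v+e_{i})-H(v)$ between
these levels are independent exponential variables of mean $2$. On higher levels
let $H(v)=\omega_{v}+\max_{i}H(v-e_{i})$, where the $\omega_{v}$ are independent
exponential variables of mean $1$. Let
$\omega_{v}^{*}=\min_{i}H(v+e_{i})-H(v)$. By the Burke property \cite{BCS}, the
increments of $H$ between the levels $2n$ and $2n+1$ are again independent
exponentials of mean $2$, and the $\omega_{v}^{*}$ below level $2n$ are
independent exponentials of mean $1$, independent of those increments.

Let $\gamma$ be the up-right path from $0$ that always steps to the neighbour with
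the smaller value of $H$, and let $w_{n}$ be its point on level $2n$. It has two
descriptions. First, $\gamma+(\frac12,\frac12)$ crosses no edge that attains a
maximum in the recursion for $H$. Hence, up to one lattice step, $w_{n}$ separates
the points whose $\omega$-geodesics start on the two sides of $0$. Second,
$-H(v)=\omega_{v}^{*}+\max_{i}(-H(v+e_{i}))$. Hence $w_{n}$ maximises, over $w$ on
level $2n$, the $\omega^{*}$-passage time from $0$ to $w$ minus $H(w)$.

The displacement of $w_{n}$ is tight on the scale $n^{2/3}$ \cite{BCS}. By
translation invariance and the first description, so are the displacements of the
$\omega$-geodesics. The rescaled passage times converge locally uniformly to $\LL$
\cite{DV}, and $H$ on a level converges to a Brownian motion of variance $2$.
Therefore the rescaled pair formed by $w_{n}$ and the increments of $H$ on level
$2n$ converges in law to the first pair in ii) by the first description, and to
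the second pair by the second description.
\end{proof}

By i) we may identify $\Gamma$ with $I$ in every statement that involves finitely
many times.

\begin{notation}\label{not:rho}
Let $\beta=(\beta_{1},\beta_{2},\beta_{3},B)$ be a standard two-sided Brownian
motion in $\R^{4}$ and let $R=|(\beta_{1},\beta_{2},\beta_{3})|$, a two-sided
three-dimensional Bessel process. For $a>0$ let $R^{a}=R$ on $[-a,a]$ and
$R^{a}(u)=R(\pm a)+\beta_{1}(u)-\beta_{1}(\pm a)$ for $\pm u>a$. Define a finite
measure on profiles by
\[
\rho_{a}(\cdot)=\EE\bigl(Y_{a};\,R^{a}+B\in\cdot\,\bigr),\qquad
Y_{a}=\frac{a}{R(a)R(-a)}.
\]
The moment $\EE Y_{a}^{2}$ is finite and does not depend on $a$. Rescaling by $T$
turns $\rho_{a}$ into $\rho_{aT^{-2/3}}$. By Imhof's relation \cite{Imh}, under
the normalised weight $Y_{a}$ the two halves of $R^{a}$ are independent Brownian
meanders of length $a$, continued as Brownian motions.
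\end{notation}

\begin{lem}\label{lem:state}
We can write $\PP(I(t)\in\dd x,\,G_{t}\in\cdot\,)=\pi_{x,t}(\cdot)\,\dd x$, and
$\pi_{x,t}\leq C\rho_{1}$ for $(x,t)$ in any fixed compact rectangle
$D\subseteq\R\times(0,\infty)$.
\end{lem}

\begin{proof}
Suppose that $|x|\leq b$ on $D$, and use Proposition \ref{prop:dual} ii) with
$f=\LL(0,0;\cdot,t)$. If $x\in[-b,b]$ maximises $f-G$ over $\R$, then it maximises
$f-G$ over $[-b-1,b+1]$. For an upper bound we may therefore use the maximiser
over this interval. By \cite{Dau} we may then replace $f$ by an independent
two-sided Brownian motion of variance $2$, at the cost of a constant factor.

Now $V=(f-G)/2$ and $B'=(f+G)/2$ are independent standard Brownian motions, and
$G=B'-V$. The maximiser of $V$ has an arcsine density, which is bounded on
$[-b,b]$. Given that it equals $x$, the processes $V(x)-V(x\pm\cdot)$ are
independent meanders with lengths in $[1,2b+1]$, continued as Brownian motions
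\cite{Den}. A continued meander of length $l\geq1$ is a continued meander of
length $1$ conditioned on an event of probability $l^{-1/2}$. Hence the
conditional law of $G(x+\cdot)-G(x)$ is at most $C\rho_{1}$.
\end{proof}

\begin{lem}\label{lem:markov}
Fix $0<s<t$. Let $I'$ be the interface started from $G_{s}$ in the landscape
translated by $(I(s),s)$. Then $I(t)=I(s)+I'(t-s)$ almost surely under $\PP$.
Consequently $(I(t),G_{t})$ has the Markov property at deterministic times, with
transition laws $\PP_{G}$.
\end{lem}

\begin{proof}
The translated landscape is independent of the past. By (\ref{eq:comp}) the roots
of $(y,t)$ are the roots of the points $(z,s)$, where $z$ maximises
$h_{s}(z)+\LL(z,s;y,t)$. If $y<I(s)+I'(t-s)$, then some such $z$ is less than
$I(s)$, and so $(y,t)$ has a negative root.

Let $y>I(s)+I'(t-s)$ with $y-I(s)$ rational. Then every such $z$ is at least
$I(s)$. By Lemma \ref{lem:state} the law of $G_{s}$ is absolutely continuous with
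respect to $\rho_{1}$, under which the profile is at least $B$ near $0$. The sum
of $B$ and an independent locally Brownian process almost surely has no local
maximum at $0$. Thus every such $z$ exceeds $I(s)$, and $(y,t)$ has no negative
root.
\end{proof}

\section{The lower bound}\label{sec:lower}

Here we bound the two-point density of $\Gamma$ and apply the second moment
method.

\begin{lem}\label{lem:density}
Under $\PP_{\rho_{a}}$ the variable $I(1)$ has a density that is at most
$C/\cosh y$, uniformly in $a>0$.
\end{lem}

\begin{proof}
For fixed $y$ the process $S(\cdot,y)$ has the law of
$u\mapsto A_{1}(u)+2uy-y^{2}$. Hence $I(1)$ has the same distribution function as
\[
X=\sup\{y:\ u\mapsto G(u)+A_{1}(u)+2uy\text{ has a negative maximiser}\}.
\]
Let $N=(B(1)-B(-1))/\sqrt{2}$ and $\phi(u)=\max\{-1,\min\{u,1\}\}/\sqrt{2}$. Then
$G+A_{1}=F+N\phi$, where $N$ is a standard normal variable independent of $F$ and
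$Y_{a}$. Let $M=1+\sup_{u}|F(u)+u^{2}|/(1+|u|)$. By (\ref{eq:shape}) and the
Cauchy--Schwarz inequality, $\EE(Y_{a};M>n)\leq Ce^{-cn^{3/2}}$.

Fix $F$ with $M\leq n$, and regard $X$ as a function of $N\in[-n,n]$. Comparison
with $u=\pm1$ shows that $|X|\leq C_{1}n$. Comparison with $u=0$ shows that all
maximisers lie in $[-C_{2}n,C_{2}n]$ when $|y|\leq C_{1}n+1$. Let
$-n\leq N<N'\leq n$, let $X(N)<y<X(N)+1$ and put $y'=y-(N'-N)/(C_{3}n)$. Passing
from $(N,y)$ to $(N',y')$ adds
\[
(N'-N)\bigl(\phi(u)-2u/(C_{3}n)\bigr)
\]
to the function that is maximised. If $C_{3}$ is large, this has the sign of $u$
on $[-C_{2}n,C_{2}n]$. There was no negative maximiser before, so there is none
afterwards. Hence $X(N')\leq X(N)-(N'-N)/(C_{3}n)$, and the inverse of
$N\mapsto X(N)$ is $C_{3}n$-Lipschitz.

Splitting according to $n-1<\max\{M,|N|\}\leq n$, we see that the density at $y$
is at most
\[
C\sum_{n\geq|y|/C_{1}}n\bigl(e^{-c(n-1)^{3/2}}+e^{-(n-1)^{2}/2}\bigr)
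\leq\frac{C}{\cosh y}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{thm:main}]
Let $\mu$ be a probability measure of finite energy with compact support in $K$.
Let $q_{\varepsilon}$ be a smooth even probability density supported in
$[-\varepsilon,\varepsilon]$, $\varepsilon<1$, and let
\[
Z_{\varepsilon}=\int q_{\varepsilon}(\Gamma(t)-x)\,\dd\mu(x,t).
\]
The density of $\Gamma(t)$ at $x$ is bounded below on compact rectangles. This is
a part of Corollary \ref{cor:rich} below, whose proof is independent of this
section. Thus $\EE Z_{\varepsilon}\geq c$.

Let $\psi=1/\cosh$. By Lemmas \ref{lem:state}, \ref{lem:markov} and
\ref{lem:density} and rescaling, for $s<t$ the pair $(\Gamma(s),\Gamma(t))$ has
density at most $C\psi_{t-s}(y-x)$ at $(x,y)$, as long as $(x,s)$ stays in a
compact rectangle. So (\ref{eq:inversion}), Lemma \ref{lem:kernel} and
(\ref{eq:fourier}) give
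\[
\EE Z_{\varepsilon}^{2}\leq
C\int\widehat{q_{\varepsilon}}(\xi)^{2}\,\Phi_{\mu}^{\psi}(\xi)\,\dd\xi
\leq C\En(\mu).
\]
Therefore $\PP(Z_{\varepsilon}>0)\geq c/\En(\mu)$. If $Z_{\varepsilon}>0$, then
$\Gamma$ passes within $\varepsilon$ of the support of $\mu$. We let
$\varepsilon\to0$ and use the continuity of $\Gamma$.
\end{proof}

\section{Regeneration of the profile}\label{sec:regen}

We show that from an open set of profiles the interface reaches any given position
in a fixed range with a fresh copy of $R+B$ around it. We need a pointwise lower
bound for the law, because we shall test it against events of arbitrarily small
probability.

\begin{defn}\label{def:rich}
Let $a>0$. A measure $m$ on profiles is \emph{$a$-rich}, with constants
$c,\delta,M$, if
\[
\int_{\{|G(u)|\leq M|u|/\sqrt{a}\text{ for all }|u|\geq a\}}F(G)\,\dd m(G)
\geq c\,\EE\Bigl(F(R+B);\ \sup_{|u|\leq a}|\beta(u)|\leq\delta\sqrt{a}\Bigr)
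\]
for every measurable $F\geq0$ that depends only on $G|_{[-a,a]}$.
\end{defn}

Rescaling by $T$ turns an $a$-rich measure into an $aT^{-2/3}$-rich measure with
the same constants. For $\kappa,\theta>0$ let
\[
G_{*}(u)=\kappa\max\{0,\min\{u,1\}\},\qquad
\UU=\{\text{profiles }G:|G(u)-G_{*}(u)|\leq\theta(1+|u|)\text{ for all }u\}.
\]

\begin{prop}\label{prop:regen}
For every $\Lambda>0$ there are $\kappa,\theta,c,\delta,M>0$ such that for every
$G\in\UU$
\[
\PP_{G}(I(1)\in\dd y,\,G_{1}\in\cdot\,)\geq m_{y}(\cdot)\,\dd y
\qquad\text{on }[-\Lambda,\Lambda],
\]
where every $m_{y}$ is $1$-rich with constants $c,\delta,M$.
\end{prop}

We express $h_{1}$ through the top lines of $A$ and boundary data, following
Sarkar and Vir\'ag \cite{SV}; see also Ganguly and Hegde \cite{GH}. Let
$g_{i}=A_{i}-A_{i+1}$. For a compact interval $J$ let $\FF_{J}$ be the completed
$\sigma$-algebra generated by $A_{3},A_{4},\dots$ and by $A_{1},A_{2}$ outside the
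interior of $J$.

\begin{lem}\label{lem:recursion}
For every continuous $G$ of at most linear growth there are finite nondecreasing
functions $\varphi_{1}^{+},\varphi_{2}^{+},\varphi_{3}^{+}$ with the following
properties.

i) $\varphi_{1}^{+}(y)=\sup_{x\geq0}(G(x)+S(x,y))-A_{1}(y)$.

ii) For $i=1,2$ we have
$\varphi_{i}^{+}\leq\varphi_{i+1}^{+}\leq\varphi_{i}^{+}+g_{i}$ and
\begin{equation}
\varphi_{i}^{+}(y)=\max\Bigl\{\varphi_{i}^{+}(z),\
\sup_{[z,y]}(\varphi_{i+1}^{+}-g_{i})\Bigr\},\qquad z\leq y.
\label{eq:recursion}
\end{equation}

iii) $\varphi_{3}^{+}$ is $\FF_{J}$-measurable, and so are $\varphi_{1}^{+}(y)$
and $\varphi_{2}^{+}(y)$ for $y\leq\min J$.

iv) Each $\varphi_{i}^{+}(y)$ is nondecreasing and convex in $G$.

There are also nonincreasing functions $\varphi_{i}^{-}$ with the mirror image
properties, where
$\varphi_{1}^{-}(y)=\sup_{x\leq0}(G(x)+S(x,y))-A_{1}(y)$.
\end{lem}

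\begin{proof}
For rational $x>0$ let
\[
M_{i}^{x,k}(y)=A[x_{k}\to(y,i)]-A_{i}(y)-A[x_{k}\to(0,1)]+S(x,0),
\]
and put $\varphi_{i}^{+}=\sup_{x}(G(x)+\limsup_{k}M_{i}^{x,k})$. Then iv) is
clear, and i) follows from (\ref{eq:sheet}). By the definition of last passage the
$M_{i}^{x,k}$ are nondecreasing and satisfy ii). The upper limit commutes with the
supremum over $[z,y]$. Indeed, $M_{i+1}^{x,k}$ is monotone and $g_{i}$ is
continuous, so the supremum is approximated, uniformly in $k$, by a maximum over a
finite set. This proves ii), and finiteness follows from i) and ii).

Let $z=\min J$. By (\ref{eq:sheet}) the base point $0$ in $M_{i}^{x,k}$ can be
replaced by $z$. So iii) holds once $S(x,z)$ is $\FF_{J}$-measurable. The
differences $S(x,z)-S(x,y)$, $y\leq z$, are $\FF_{J}$-measurable by
(\ref{eq:sheet}), and by the ergodic theorem
\[
S(x,z)=\EE A_{1}(0)+\lim_{n\to\infty}\frac{1}{n}\int_{z-n}^{z}
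\bigl(S(x,z)-S(x,y)-(x-y)^{2}\bigr)\,\dd y.
\]
The functions $\varphi_{i}^{-}$ come from the reflected form of (\ref{eq:sheet}).
\end{proof}

Note that $h_{1}=A_{1}+\max\{\varphi_{1}^{+},\varphi_{1}^{-}\}$. For the rest of
the section let $b=\Lambda+2$, $J=[-b,b]$ and
\[
p_{i}=\varphi_{i}^{+}(-b),\qquad q_{i}=\varphi_{i}^{-}(b),\qquad
d=p_{2}-q_{1},\qquad\bar{g}=\max\{g_{1}(-b),g_{1}(b)\}.
\]
Consider the $\FF_{J}$-measurable conditions
\begin{equation}
\begin{gathered}
p_{1}<q_{1},\qquad q_{2}<p_{2},\qquad d<g_{1}(b),\\
3+\bar{g}+\sup_{J}\bigl(A_{3}+|\varphi_{3}^{+}|+|\varphi_{3}^{-}|\bigr)
<\min\{A_{2}(-b),A_{2}(b)\}.
\end{gathered}
\label{eq:boundary}
\end{equation}

\begin{lem}\label{lem:boundary}
If $\kappa$ is large, then (\ref{eq:boundary}) has positive probability for
$G=G_{*}$.
\end{lem}

\begin{proof}
Let $z<-b-1$ and $J'=[z-1,b+1]$. Let $u_{1}$ be the trapezoidal function that
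equals $H_{1}>0$ on $[z,b]$ and vanishes outside $J'$. Let $u_{2}$ be the
trapezoidal function that equals $H_{2}>0$ on $J$ and vanishes outside
$[-b-1,b+1]$. Replace $A_{1},A_{2}$ by $A_{1}+u_{1}+u_{2}$ and $A_{2}+u_{2}$, so
that $g_{i}$ increases by $u_{i}$. The lines stay ordered. By the Gibbs property
and the Cameron--Martin theorem, given $\FF_{J'}$ the new law is absolutely
continuous with respect to the old one. So it is enough to verify
(\ref{eq:boundary}) with positive probability for the new lines, where
$\varphi_{1}^{\pm},\varphi_{2}^{\pm}$ are recomputed by (\ref{eq:recursion}) from
the same $\FF_{J'}$-measurable data.

We mark the new quantities by a tilde. No $\varphi_{i}^{\pm}$ increases, and
$\varphi_{2}^{+}$ is unchanged to the left of $-b-1$. Hence
\begin{align*}
\tilde{p}_{2}&\geq\varphi_{1}^{+}(-b-1)\geq\kappa+S(1,-b-1)-A_{1}(-b-1),
&\tilde{q}_{2}&\leq q_{2},\\
\tilde{p}_{1}&\leq\max\{\varphi_{1}^{+}(z),\,p_{2}-H_{1}\},
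&\tilde{q}_{1}&\geq\varphi_{1}^{-}(b+1).
\end{align*}
Here $q_{2}$ does not depend on $\kappa$. Almost surely $\varphi_{1}^{-}(b+1)>0$,
because $S(\cdot,b+1)$ is locally Brownian. In particular $\tilde{d}\leq p_{2}$,
while $\tilde{g}_{1}(b)\geq H_{1}$. The variable $\varphi_{1}^{+}(z)$ has the law
of $\sup_{x\geq0}(G_{*}(x)+A_{1}(x)-A_{1}(0)+2xz)$, which tends to $0$ as
$z\to-\infty$. Finally, $\tilde{g}_{1}$ does not depend on $H_{2}$.

We choose $\kappa$, $-z$, $H_{1}$ and $H_{2}$ large, in this order. Then each of
the four inequalities holds with probability at least $9/10$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:regen}]
Every $G\in\UU$ lies between $G^{\pm}(u)=G_{*}(u)\pm\theta(1+|u|)$. By Lemma
\ref{lem:recursion} iv) the values of the $\varphi_{i}^{\pm}$ for $G$ lie between
those for $G^{-}$ and $G^{+}$, and these tend to the values for $G_{*}$ as
$\theta\to0$. By convexity the convergence is uniform on $J$. So by Lemma
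\ref{lem:boundary} there are $\theta>0$, $0<\delta<1/10$, $M_{0}<\infty$ and an
event $\Omega_{0}\in\FF_{J}$ of positive probability with the following property.
On $\Omega_{0}$ we have $|A_{1}(\pm b)|,|A_{2}(\pm b)|\leq M_{0}$, and for every
$G\in\UU$ all inequalities in (\ref{eq:boundary}) hold with a margin of $5\delta$.
By Lemma \ref{lem:recursion} ii) we then also have
\[
d\geq p_{2}-q_{2}\geq5\delta,\qquad g_{1}(-b)\geq p_{2}-p_{1}\geq d+5\delta.
\]

Let $N$ be the supremum of $|h_{1}(y)|/(1+|y|)$ over $y\in\R$ and over the two
initial conditions $G^{\pm}$. It is finite by (\ref{eq:shape}). By
(\ref{eq:recursion}), given $\FF_{J}$ it is a Lipschitz function of
$(A_{1},A_{2})|_{J}$ in the supremum norm, with an absolute constant. Its value at
the linear interpolations of the boundary values is finite and
$\FF_{J}$-measurable. We shrink $\Omega_{0}$ so that this value is bounded on it.

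Fix $G\in\UU$ and work on $\Omega_{0}$. Let $\Omega_{1}$ be the event that
\[
d-4\delta\leq g_{1}\leq\bar{g}+1\quad\text{on }J,
\]
and that $A_{1}+A_{2}$ stays on $J$ within distance $1$ of the interval spanned by
its values at $\pm b$. On $\Omega_{1}$ we have $g_{1}>0$, and the last condition in
(\ref{eq:boundary}) gives $g_{2}\geq2+|\varphi_{3}^{+}|+|\varphi_{3}^{-}|$ on $J$.
So the lines are ordered. By the Gibbs property, the conditional law of
$(A_{1},A_{2})|_{J}$ is at least the law of two independent bridges restricted to
$\Omega_{1}$. We compute with the latter law, under which $V=g_{1}/2$ and
$B'=(A_{1}+A_{2})/2$ are independent standard Brownian bridges.

On $\Omega_{1}$ the variable $N$ is bounded by a constant. Moreover
$\varphi_{3}^{\pm}-g_{2}<0$ on $J$, while $p_{2},q_{2}\geq0$. So
(\ref{eq:recursion}) gives, on $J$,
\[
\varphi_{2}^{+}=p_{2},\qquad\varphi_{2}^{-}=q_{2},\qquad\varphi_{1}^{-}=q_{1},
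\qquad\varphi_{1}^{+}(y)=\max\Bigl\{p_{1},\,p_{2}-\min_{[-b,y]}g_{1}\Bigr\}.
\]
For the third equality we used $q_{2}-(d-4\delta)<q_{1}$. Let $\tau$ be the first
point of $J$ where $g_{1}=d$. If there is such a point, then almost surely
$\varphi_{1}^{+}<\varphi_{1}^{-}$ to the left of $\tau$ and
$\varphi_{1}^{+}>\varphi_{1}^{-}$ to the right of $\tau$. Hence $I(1)=\tau$. Put
$v(u)=V(\tau+u)-V(\tau)$. If $|\tau|\leq\Lambda$, then
\[
G_{1}(u)=B'(\tau+u)-B'(\tau)+
\begin{cases}
v(u), & -1\leq u\leq0,\\
v(u)-2\min_{[0,u]}v, & 0\leq u\leq1,
\end{cases}
\]
and the bound on $N$ gives $|G_{1}(u)|\leq M|u|$ for $|u|\geq1$, with a constant
$M$.

The numbers $g_{1}(\pm b)-d$ lie in $[5\delta,2M_{0}]$. Therefore $\tau$ has a
density that is at least $c$ on $[-\Lambda,\Lambda]$. Given $\tau=y$, the process
$v(-\cdot)$ is a three-dimensional Bessel bridge and $v$ on the positive side is
an independent Brownian bridge, both of duration at least $2$. If $v$ were a
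Brownian motion on $[0,1]$, then $v-2\min v$ would be a three-dimensional Bessel
process by Pitman's theorem \cite{RY}, and it dominates $|v|$.

On the set where $|v|\leq\delta$ and $|B'(y+\cdot)-B'(y)|\leq\delta$ on $[-1,1]$,
the three bridges restricted to $[-1,1]$ have densities at least $c$ with respect
to the corresponding unconditioned processes. Given such pieces, $g_{1}(y\pm1)$ is
within $2\delta$ of $d$, and the remaining parts of the bridges satisfy the
constraints of $\Omega_{1}$ with probability at least $c$. All these constants are
uniform, since the durations and the end values range over compact sets.
Integrating over $\Omega_{0}$ we obtain a $1$-rich measure $m_{y}$.
\end{proof}

\begin{cor}\label{cor:rich}
For $(x,t)$ in a compact rectangle $D\subseteq\R\times(0,\infty)$ the measure
$\pi_{x,t}$ is $t^{2/3}$-rich, with constants depending only on $D$. In particular
its total mass is at least $c$.
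\end{cor}

\begin{proof}
The law of the Brownian profile is invariant under rescaling, and it gives
positive probability to $\UU$. We rescale by $t$ and apply Proposition
\ref{prop:regen} with a large $\Lambda$.
\end{proof}

\section{Weights of the hits}\label{sec:weights}

The goal of this section is Proposition \ref{prop:glue}, which takes the place of
the strong Markov property.

\begin{defn}
A \emph{target} is a compact set $K$ contained in finitely many horizontal lines.
Let $\sigma_{t}$ be the first time $s>t$ with $(I(s),s)\in K$, or $\infty$ if there
is none. For $T>0$ let
\[
W_{T}(t)=\min\{1,(\sigma_{t}-t)/T\},\qquad W_{T}=W_{T}(0).
\]
\end{defn}

The weight $W_{T}(t)$ is positive, it depends only on $I|_{(t,t+T]}$, and
\begin{equation}
\varepsilon W_{\varepsilon T}(t)\leq W_{T}(t)\leq W_{\varepsilon T}(t),
\qquad0<\varepsilon\leq1.\label{eq:slow}
\end{equation}

\subsection{Locality}

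For an interval $J\subseteq[0,1]$ let
\[
\osc J=\sup\Bigl\{\frac{|\LL(x,s;y,t)+(x-y)^{2}/(t-s)|}{1+|x|+|y|}:\
x,y\in\R,\ s<t\text{ in }J\Bigr\}.
\]
If $J$ and $J'$ are adjacent and $\osc J,\osc J'\leq\eta\leq1$, then
\begin{equation}
\osc(J\cup J')\leq3\eta.\label{eq:osc}
\end{equation}
Indeed, let $z_{0}$ be the point of the straight line at the intermediate time in
(\ref{eq:comp}). The two parabolic terms add up to at least
$(x-y)^{2}/(t-s)+4(z-z_{0})^{2}$, with equality at $z=z_{0}$, and the two errors
add up to at most $\eta(2+3|x|+3|y|+2|z-z_{0}|)$.

With every $\varepsilon>0$ we associate
\[
r=\varepsilon^{1/2},\qquad\eta=\varepsilon^{1/5}.
\]
For $s\leq\varepsilon$ define $I^{\varepsilon}(s)$ in the same way as $I(s)$, but
with $x$ restricted to $[-r,r]$ and $y$ restricted to $[-r/2,r/2]$, and with
$\sup\emptyset=-r/2$. It depends only on $G|_{[-r,r]}$ and on the landscape between
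times $0$ and $\varepsilon$.

\begin{lem}\label{lem:local}
Suppose that $\eta\leq10^{-3}$, that $\osc[0,\varepsilon]\leq\eta$ and that
\begin{equation}
|G(u)|\leq4\eta(1+|u|/r)\quad\text{for all }u.\label{eq:tame}
\end{equation}
Then $I(s)=I^{\varepsilon}(s)\in[-r/2,r/2]$ for $0<s\leq\varepsilon$.
\end{lem}

\begin{proof}
Let $x$ be a root of $(y,s)$ and let $\lambda=|x-y|/r$. Comparing $x$ with the
candidate $y$ gives
\[
\lambda^{2}\leq(x-y)^{2}/s\leq\eta(10+5\lambda+12|y|/r).
\]
Hence $|x-y|<\max\{r/2,|y|\}$. So the roots lie in $[-r,r]$ if $|y|\leq r/2$, and
they have the sign of $y$ if $|y|\geq r/2$.
\end{proof}

\subsection{The profile under a weight}

The next lemma sums over the first scale at which the environment is regular, in
the manner of Lawler's separation lemma \cite{Law}. By (\ref{eq:slow}) passing to
the scale $\varepsilon$ costs only a factor $1/\varepsilon$, whereas irregularity
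at that scale has stretched exponentially small probability.

\begin{lem}\label{lem:sep}
Fix $\kappa$, $\theta$ and the constants of Definition \ref{def:rich}. There are
$a_{0}\geq2$, $c'>0$ and a sequence $\varepsilon_{i}\in(0,1/2)$ with the following
property. For every target, every $a$-rich measure $m$ with $a\geq a_{0}$ and
every $a'\geq2$ there is $\varepsilon\in\{\varepsilon_{0},\varepsilon_{1},\dots\}$
such that
\[
\varepsilon\,\EE_{m}\bigl(W_{\varepsilon};\ |I(\varepsilon)|\leq1,\
G_{\varepsilon}^{[1-\varepsilon]}\in\UU\bigr)\geq c'\,\EE_{\rho_{a'}}(W_{1}).
\]
In particular $\EE_{m}(W_{1})\geq c'\,\EE_{\rho_{a'}}(W_{1})$.
\end{lem}

\begin{proof}
Let $\varepsilon_{0}$ be small and let $\varepsilon_{i}=2^{-10i}\varepsilon_{0}$,
so that $\eta_{i}=\eta_{i-1}/4$. Let $W_{\varepsilon}^{\mathrm{loc}}$ be the weight
$W_{\varepsilon}$ computed from $I^{\varepsilon}$. For the profile $R+B$ put
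\[
\ell(\varepsilon)=\EE\Bigl(W_{\varepsilon}^{\mathrm{loc}};\
\osc[0,\varepsilon]\leq\eta,\ \sup_{|u|\leq r}|\beta(u)|\leq2\eta\Bigr).
\]
We prove that
\begin{equation}
\EE_{\rho_{a'}}(W_{1})\leq C\sup_{i}\varepsilon_{i}\ell(\varepsilon_{i})
\label{eq:sepup}
\end{equation}
and that, for all $\varepsilon\leq\varepsilon_{0}$,
\begin{equation}
\EE_{m}\bigl(W_{\varepsilon};\ |I(\varepsilon)|\leq1,\
G_{\varepsilon}^{[1-\varepsilon]}\in\UU\bigr)\geq c\,\ell(\varepsilon).
\label{eq:seplow}
\end{equation}
These imply the first assertion, and the second follows by (\ref{eq:slow}).

We start with (\ref{eq:sepup}). Let $E_{i}$ be the event that
$\osc[0,\varepsilon_{i}]\leq\eta_{i}$ and $|\beta(u)|\leq\eta_{i}(1+|u|/r_{i})$
for all $u$. On $E_{i}$ the profile $R^{a'}+B$ satisfies (\ref{eq:tame}), so
$W_{1}\leq W_{\varepsilon_{i}}=W_{\varepsilon_{i}}^{\mathrm{loc}}$. For $i\geq1$
let $F_{i}$ be the event that
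$\osc[\varepsilon_{i},\varepsilon_{i-1}]>\eta_{i-1}/3$ or that
\[
|\beta(u)-\beta(\pm r_{i})|>\tfrac{1}{2}\eta_{i-1}(1+|u|/r_{i-1})
\quad\text{for some }u\text{ with }\pm u>r_{i},
\]
and let $F_{0}$ be the sure event. By (\ref{eq:osc}) and $2\eta_{i}=\eta_{i-1}/2$
we have $E_{i}\setminus E_{i-1}\subseteq F_{i}$. Since
$\eta/\varepsilon^{1/4}=\eta/\sqrt{r}=\varepsilon^{-1/20}$, the bound
(\ref{eq:shape}) and Brownian scaling show that $\PP(E_{i})\to1$ and
$\PP(F_{i})\leq C\exp(-c\varepsilon_{i}^{-1/20})$.

The event $F_{i}$ is independent of the data that define $\ell(\varepsilon_{i})$,
namely $\beta|_{[-r_{i},r_{i}]}$ and the landscape up to time $\varepsilon_{i}$.
Given these data, $Y_{a'}^{2}$ has expectation at most $C$, because
$r_{i}\leq a'/2$. By the conditional Cauchy--Schwarz inequality
\[
\EE_{\rho_{a'}}(W_{1})\leq\sum_{i\geq0}
\EE\bigl(Y_{a'}W_{\varepsilon_{i}}^{\mathrm{loc}};\,E_{i}\cap F_{i}\bigr)
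\leq C\sum_{i\geq0}\PP(F_{i})^{1/2}\ell(\varepsilon_{i}).
\]
As $\sum_{i}\PP(F_{i})^{1/2}/\varepsilon_{i}<\infty$, this proves
(\ref{eq:sepup}).

We turn to (\ref{eq:seplow}). Let $\theta'=\theta/10$. Suppose that
$\osc[0,\varepsilon]\leq\eta$ and that $G$ satisfies (\ref{eq:tame}) and
\begin{equation}
|G(u)-G_{*}(u)|\leq\theta'(1+|u|)\quad\text{for all }u.\label{eq:near}
\end{equation}
Then $W_{\varepsilon}=W_{\varepsilon}^{\mathrm{loc}}$ and
$|I(\varepsilon)|\leq r$ by Lemma \ref{lem:local}. Since $G_{*}$ is
$\kappa$-Lipschitz,
\[
|h_{\varepsilon}(y)-G_{*}(y)|\leq\theta'(1+|y|)+\eta(1+2|y|)
+\varepsilon(\kappa+\theta'+\eta)^{2}\leq2\theta'(1+|y|)
\]
if $\varepsilon_{0}$ is small. It follows that
$|G_{\varepsilon}(u)-G_{*}(u)|\leq5\theta'(1+|u|)$, and so
$G_{\varepsilon}^{[1-\varepsilon]}\in\UU$.

If $a_{0}$ is large, the bound $|G(u)|\leq M|u|/\sqrt{a}$ implies (\ref{eq:tame})
and (\ref{eq:near}) for $|u|\geq a$. Let $\Omega'$ be the event that $R+B$
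satisfies these two conditions on $[-a,a]$ and that $|\beta|\leq\delta\sqrt{a}$
there. By Definition \ref{def:rich} it remains to show that $\Omega'$ has
conditional probability at least $c$ given $\beta|_{[-r,r]}$, whenever
$|\beta|\leq2\eta$ on $[-r,r]$. For $\pm u\geq r$ let
\[
X(u)=\beta(u)-\beta(\pm r)-\bigl(0,0,0,G_{*}(u)-G_{*}(\pm r)\bigr).
\]
For small $\varepsilon_{0}$ and large $a_{0}$ the event $\Omega'$ occurs if
\[
|X(u)|\leq\min\bigl\{\eta|u|/r,\ \theta'(1+|u|)/2,\ \delta\sqrt{a}/2\bigr\}
\quad\text{for }r\leq|u|\leq a.
\]
This is the intersection of three symmetric convex conditions. Without the drift
$G_{*}$, each of them has probability at least $c$, uniformly in $\varepsilon$ and
$a$. So has their intersection, by the Gaussian correlation inequality
\cite{Roy}. By the Cameron--Martin formula and symmetry, the drift costs a factor
of at most $e^{\kappa^{2}/2}$.
\end{proof}

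\subsection{Two weights}

For a fixed target define $w_{T}$ by
$\EE(W_{T}(t);I(t)\in\dd x)=w_{T}(x,t)\,\dd x$. By Lemma \ref{lem:markov} we have
$w_{T}(x,t)=\EE_{\pi_{x,t}}(W_{T})$, where on the right the target is translated by
$-(x,t)$.

\begin{prop}\label{prop:glue}
For every compact rectangle $D\subseteq\R\times(0,\infty)$ and every $\Lambda>0$
there are $c,T_{0}>0$ such that for every target, $0<T\leq T_{0}$ and $t'=t+T$
\[
\EE\bigl(W_{T}(t)W_{T}(t');\,I(t)\in\dd x,\,I(t')\in\dd x'\bigr)
\geq cT^{-2/3}\,w_{T}(x,t)\,w_{T}(x',t')\,\dd x\,\dd x'
\]
on the set where $(x,t)\in D$ and $|x'-x|\leq\Lambda T^{2/3}$.
\end{prop}

\begin{proof}
Take $\UU$ from Proposition \ref{prop:regen} with $2(\Lambda+1)$ in place of
$\Lambda$. Choose constants of richness that serve both for that proposition and
for Corollary \ref{cor:rich}, and let $a_{0}$ be given by Lemma \ref{lem:sep}. Let
$T_{0}$ be so small that $(t/T_{0})^{2/3}\geq a_{0}$ on $D$ and
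$T_{0}^{-2/3}\geq2$.

We rescale by $T$ and apply Lemma \ref{lem:sep} to $\pi_{x,t}$. This gives some
$\varepsilon=\varepsilon_{i}$ such that the event
\[
\Omega'=\bigl\{|I(\varepsilon T)|\leq T^{2/3},\
G_{\varepsilon T}^{[(1-\varepsilon)T]}\in\UU\bigr\}
\]
satisfies
\begin{equation}
\varepsilon\,\EE_{\pi_{x,t}}(W_{\varepsilon T};\Omega')
\geq c\,\EE_{\rho_{1}}(W_{T})\geq c\,w_{T}(x,t).\label{eq:first}
\end{equation}
The last inequality is Lemma \ref{lem:state}. By (\ref{eq:slow}) we may replace
$W_{T}(t)$ by the smaller quantity $\varepsilon W_{\varepsilon T}(t)$, which is
known at time $t+\varepsilon T$. We use the Markov property at that time. This is
allowed although $\varepsilon$ depends on $x$, since it takes countably many
values.

On $\Omega'$ Proposition \ref{prop:regen}, rescaled by $(1-\varepsilon)T$, shows
that the conditional law of $(I(t'),G_{t'})$ is at least
$T^{-2/3}\,\dd x'\,m_{x'}$ for $|x'-x|\leq\Lambda T^{2/3}$, where $m_{x'}$ is
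$((1-\varepsilon)T)^{2/3}$-rich. Let $T'=T/(2a_{0}^{3/2})$. After rescaling by $T'$
Lemma \ref{lem:sep} applies to $m_{x'}$. For the target translated by $-(x',t')$ we
get, using (\ref{eq:slow}) and Lemma \ref{lem:state},
\begin{equation}
\EE_{m_{x'}}(W_{T})\geq\frac{T'}{T}\,\EE_{m_{x'}}(W_{T'})
\geq c\,\EE_{\rho_{1}}(W_{T'})\geq c\,\EE_{\rho_{1}}(W_{T})\geq c\,w_{T}(x',t').
\label{eq:second}
\end{equation}
The proposition follows from (\ref{eq:first}), (\ref{eq:second}) and the Markov
property at time $t'$.
\end{proof}

\section{The upper bound}\label{sec:upper}

We now build a measure of small energy from the hits. Whenever the scale is
doubled, the expected weight of a point drops by a factor that is governed by the
potential of the other points at that scale. This plays the part of the recursion
that compares percolation on a tree with an effective conductance in Lyons'
theorem \cite{Lyo}.

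\begin{prop}\label{prop:upper}
For every compact rectangle $D\subseteq\R\times(0,\infty)$ there is $C<\infty$ such
that $\PP(\Gamma\text{ hits }K)\leq C\Capa(K)$ for every target $K\subseteq D$.
\end{prop}

\begin{proof}
By cutting off the Gaussian smoothly we find $\Lambda<\infty$ and an even smooth
function $0\leq\psi\leq1$, supported in $[-\Lambda,\Lambda]$, with
$\|p(1,\cdot)-\psi\|\leq1/2$. By Lemma \ref{lem:kernel}
\begin{equation}
\Phi_{\mu}\leq2\Phi_{\mu}^{\psi}\quad\text{for every }\mu.\label{eq:cone}
\end{equation}
Let $0\leq k\leq1$ be a Lipschitz function on $\R^{2}$ that equals $1$ on
$[-\Lambda,\Lambda]\times[\frac13,\frac23]$ and vanishes outside
$[-2\Lambda,2\Lambda]\times[\frac14,1]$. Let $T_{j}=2^{-j}$ and
$k_{j}(x,t)=T_{j}^{-2/3}k(T_{j}^{-2/3}x,T_{j}^{-1}t)$.

Let $H=\{t:(I(t),t)\in K\}$, which is a finite set. Define measures on $K$ and
their potentials by
\[
\nu_{j}=\EE\sum_{t\in H}W_{T_{j}}(t)\,\delta_{(I(t),t)},\qquad
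U_{j}(z)=\int k_{j}(z'-z)\,\dd\nu_{j}(z').
\]
On each horizontal section of $K$ the measure $\nu_{j}$ has density $w_{T_{j}}$.
Fix a compact rectangle $D'\subseteq\R\times(0,\infty)$ that contains $D$ in its
interior. Take $T_{0}$ from Proposition \ref{prop:glue} for $D'$ and $6\Lambda$.
Choose $j_{0}\geq1$, depending only on $D$, such that $2^{-j_{0}}$ is less than
this threshold and $U_{j}$ vanishes outside $D'$ for $j\geq j_{0}$. We show that
\[
\mu=\nu_{j_{0}}
\]
has the required energy. The last hit has weight $1$. The gaps between consecutive
hits add up to at most the height of $D$. Hence
\begin{equation}
\PP(H\neq\emptyset)\leq|\mu|\leq C.\label{eq:mass}
\end{equation}

For the same reason the weights $W_{T}(t')$ of the hits $t'\in(t,t+T]$ add up to at
most $2$. If there is such a hit, then $W_{2T}(t)=W_{T}(t)/2$. Therefore, for every
$t$,
\[
W_{T}(t)-W_{2T}(t)\geq\frac{1}{4}\sum_{t'\in H\cap(t,t+T]}W_{T}(t)W_{T}(t').
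\]
We take $T=T_{j}$ with $j>j_{0}$, keep the terms with $t'-t\geq T_{j}/4$ and apply
Proposition \ref{prop:glue} to each of them. By (\ref{eq:slow}) the weights at the
scales $t'-t$ and $T_{j}$ differ by a factor of at most $4$. We obtain a constant
$c_{0}>0$ such that
\begin{equation}
w_{T_{j-1}}(z)\leq\bigl(1-c_{0}U_{j}(z)\bigr)w_{T_{j}}(z),\qquad z\in D'.
\label{eq:loss}
\end{equation}

The densities $w_{T_{j}}$ are positive on $D'$ by Corollary \ref{cor:rich}, and
$U_{j}$ is continuous. So (\ref{eq:loss}) implies that $U_{j}\leq1/c_{0}$
everywhere. Consequently $\nu_{j}$ gives mass at most $CT_{j}^{2/3}$ to every
rectangle of width $T_{j}^{2/3}$ and height $T_{j}$. Since $k$ is Lipschitz, it
follows that
\begin{equation}
|U_{i}(z)-U_{i}(z')|\leq C(T_{j}/T_{i})^{2/3}\quad
\text{if }j_{0}<i\leq j\text{ and }k_{j}(z'-z)>0.\label{eq:lip}
\end{equation}

Let $u_{j}=\exp(-c_{0}\sum_{j_{0}<i\leq j}U_{i})$. Iterating (\ref{eq:loss}) gives
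$\dd\mu\leq u_{j}\,\dd\nu_{j}$. By (\ref{eq:lip}) we have $u_{j}(z')\leq Cu_{j}(z)$
whenever $k_{j}(z'-z)>0$. Also $c_{0}u_{j}U_{j}\leq u_{j-1}-u_{j}$. Hence for every
$z$
\begin{equation}
\sum_{j>j_{0}}\int k_{j}(z'-z)\,\dd\mu(z')\leq C\sum_{j>j_{0}}u_{j}(z)U_{j}(z)
\leq C\sum_{j>j_{0}}\bigl(u_{j-1}(z)-u_{j}(z)\bigr)\leq C.\label{eq:potential}
\end{equation}

Let $\mu_{t}$ be the density of $\mu$ on the line at time $t$. It vanishes for all
but finitely many $t$, and $\mu_{t}\leq C$ by Lemma \ref{lem:state}. We apply
(\ref{eq:inversion}) with $q=p(\varepsilon,\cdot)$ and (\ref{eq:cone}), and let
$\varepsilon\to0$. This gives
\[
\En(\mu)\leq2\sum_{t}\int\mu_{t}(x)^{2}\,\dd x
+4\iint_{t<t'}\psi_{t'-t}(x'-x)\,\dd\mu(x,t)\,\dd\mu(x',t').
\]
The first term is at most $C|\mu|$. For $T>0$ we have
$\psi_{T}(x)\leq C+C\sum_{j>j_{0}}k_{j}(x,T)$, so the second term is at most
$C|\mu|$ by (\ref{eq:mass}) and (\ref{eq:potential}). If $\mu\neq0$, we conclude
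that
\[
\Capa(K)\geq|\mu|^{2}/\En(\mu)\geq c|\mu|\geq c\,\PP(H\neq\emptyset).
\]
If $\mu=0$, then $\PP(H\neq\emptyset)=0$ by (\ref{eq:mass}). Finally
$\PP(H\neq\emptyset)=\PP(\Gamma\text{ hits }K)$ by Proposition \ref{prop:dual} i).
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:main}]
First let $K$ be compact, and let $K^{\varepsilon}$ be its closed
$\varepsilon$-neighbourhood. For small $\varepsilon$ these sets lie in a fixed
rectangle. If $\Gamma$ hits $K$, then by continuity it hits the target
$K^{\varepsilon}\cap(\R\times n^{-1}\mathbb{Z})$ for all large $n$. By Fatou's
lemma and Proposition \ref{prop:upper}
\[
\PP(\Gamma\text{ hits }K)\leq C\Capa(K^{\varepsilon}).
\]
As $\varepsilon\to0$, every weak limit of probability measures on $K^{\varepsilon}$
is carried by $K$. Since $\En$ is lower semicontinuous,
$\Capa(K^{\varepsilon})\to\Capa(K)$. This proves the bound for compact sets. By
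Choquet's capacitability theorem the probability of hitting a Borel set is the
supremum of the probabilities of hitting its compact subsets, and the general case
follows.
\end{proof}

\section{Polar sets}\label{sec:polar}

It remains to pass from $\Gamma$ to the other geodesics and to prove the
application.

\begin{lem}\label{lem:equiv}
Let $\Pi$ be the geodesic from $(0,0)$ to a fixed point $(y,t)$, and let $0<s<t$.
Then $\Pi|_{[0,s]}$ and $\Gamma|_{[0,s]}$ have mutually absolutely continuous laws.
\end{lem}

\begin{proof}
Condition on the landscape between times $0$ and $s$, and let
$f=\LL(0,0;\cdot,s)$. Both paths are the geodesic to $(X,s)$, where $X$ maximises
$f+g$ and $g$ is independent of the conditioning. For $\Gamma$ the function $g$ is
Brownian by (\ref{eq:busemann}), and for $\Pi$ it is $\LL(\cdot,s;y,t)$. It is
enough to show that the two conditional laws of $X$ have the same null sets.

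Let $X_{n}$ be the almost surely unique maximiser of $f+g$ over $[-n,n]$. In both
cases a Borel set $N$ is null for $X$ if and only if $N\cap(-n,n)$ is null for
$X_{n}$ for every $n$. One direction holds because $X=X_{n}$ for large $n$. For the
other, add to $g$ a nonnegative trapezoidal function with rational parameters that
is constant on $[-n,n]$. By the Cameron--Martin theorem and the Gibbs property the
new law is absolutely continuous with respect to the old one. If $|X_{n}|<n$, then
a sufficiently high trapezoid with sufficiently narrow flanks makes $X_{n}$ the
global maximiser.

Finally, the increments of the two functions $g$ on $[-n,n]$ have mutually
absolutely continuous laws, by the Gibbs property on a larger interval (see also
\cite{TS}). Hence so do the two variables $X_{n}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:polar}]
Capacity is translation invariant, and restricting a measure does not increase its
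energy. So a countable union of Borel sets of capacity zero has capacity zero. By
Theorem \ref{thm:main} and Lemma \ref{lem:equiv}, the interior of the geodesic from
$(x,s)$ to $(y,t)$ meets $K$ with positive probability if and only if
$\Capa(K\cap(\R\times(s,t)))>0$. This proves ii). Bhatia \cite{Bha} showed that
almost surely the union of the interiors of all geodesics equals the union of the
interiors of the geodesics between rational points. This gives i).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:times}]
Since $f$ is $2/3$-H\"older, $p(|t-s|^{4/3}+\varepsilon,f(t)-f(s))$ is comparable
to $(|t-s|^{4/3}+\varepsilon)^{-1/2}$. So the capacity of $\{(f(t),t):t\in E\}$ is
comparable to $C_{2/3}(E)$, and i) follows from Theorem \ref{thm:main}. Part iii)
follows from i) for constant $f$, because the expected Lebesgue measure of
$\Gamma(E)$ is $\int\PP(x\in\Gamma(E))\,\dd x$.

For ii) let $Q_{\gamma}$, $0<\gamma<1$, be an independent dyadic percolation limit
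set in $J$ with retention probability $2^{-\gamma}$. By Hawkes' theorem
\cite[Theorem 9.5]{MP}, a compact set $F\subseteq J$ almost surely misses
$Q_{\gamma}$ if $\dim_{H}F<\gamma$, and $\dim_{H}(F\cap Q_{\gamma})$ has essential
supremum $\dim_{H}F-\gamma$ if $\dim_{H}F>\gamma$. We apply i) to
$E\cap Q_{\gamma}$. It shows that $Z\cap Q_{\gamma}$ is nonempty with positive
probability if $\gamma<\dim_{H}E-2/3$, and almost surely empty if
$\gamma>\dim_{H}E-2/3$. By Hawkes' theorem for $F=Z$, we have $\dim_{H}Z\geq\gamma$
with positive probability in the first case, and $\dim_{H}Z\leq\gamma$ almost
surely in the second.
\end{proof}

\end{document}
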